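\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\bf Grids, Strings and Gap-Cover-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-grid in a drawing of a graph consists of $2k$ edges with distinct endpoints, where each of the first $k$ edges crosses each of the last $k$. Ackerman, Fox, Pach and Suk conjectured in 2009 that an $n$-vertex graph drawn with no $k$-grid has $O_k(n)$ edges. We prove this conjecture with the bound $O(nk\log k)$, which is tight up to the factor $\log k$. We then show that three properties of a graph class are equivalent: having drawings with no large grid, being gap-cover-planar, and consisting of subgraphs of string graphs with no large biclique. It follows that $k$-gap-cover-planar graphs have treewidth $O(k\sqrt{n})$, which answers a question of Wood. For $k$-gap-planar graphs we obtain the optimal bound $O(\sqrt{kn})$.
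\end{abstract}

\section{Introduction}

A basic question about beyond planar graphs is which crossing patterns must appear in every drawing\footnote{Graphs are finite and simple. In a \defn{drawing}, vertices are distinct points of the plane, and each edge is a simple curve that joins its endpoints and avoids all other vertices. Two edges have finitely many common interior points, and they cross at each of them. Two edges are \defn{independent} if they share no endpoint, and a \defn{matching} is a set of pairwise independent edges. The \defn{density} of a non-empty graph $G$ is $|E(G)|/|V(G)|$.} of a graph with many edges; see \cite{DLM19} for a survey. For example, Pach, Pinchasi, Sharir and T\'oth~\cite{PPST05} proved that every drawing of a graph of large enough density contains $k$ edges that all cross another $k$ edges. The edges found in this way may share endpoints. Indeed, Tardos and T\'oth~\cite{TT07} showed that both sets can be taken to be stars.

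This paper concerns the opposite requirement. A \defn{$k$-grid} in a drawing is a pair of disjoint sets $A,B$ of $k$ edges each, such that $A\cup B$ is a matching and every edge in $A$ crosses every edge in $B$. Ackerman, Fox, Pach and Suk~\cite{AFPS14}, who call this a $k$-grid with distinct vertices, conjectured that an $n$-vertex graph drawn with no $k$-grid has $O_k(n)$ edges. They proved the bound $O_k(n\log^* n)$. They also gave a linear bound for drawings in which no single edge crosses a large matching. Our first result settles the conjecture.

\begin{thm}
\label{Extremal}
There is a constant $c$ such that for every integer $k\geq 2$, every $n$-vertex graph that has a drawing with no $k$-grid has at most $c\,nk\log k$ edges.
\end{thm}

A disjoint union of copies of $K_{4k-1}$ has $(2k-1)n$ edges and can be drawn with no $k$-grid. So Theorem~\ref{Extremal} is tight up to the factor $\log k$. If any two edges cross a bounded number of times, as in straight-line drawings, then our proof gives the optimal bound $O(nk)$.

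We also determine the structure of drawings with no large grid. Following Bae et al.~\cite{GapPlanar18}, a drawing is \defn{$k$-gap-planar} if its crossings can be distributed among the edges, each crossing going to one of its two edges, so that no edge receives more than $k$. Wood~\cite{Wood25} introduced a wider notion, which also includes the $k$-cover-planar drawings of Hendrey, Karol and Wood~\cite{HKW}. A drawing is \defn{$k$-gap-cover-planar} if each edge $e$ can be given a set $C_e$ of at most $k$ vertices so that, whenever independent edges $e$ and $f$ cross, $C_e$ contains an endpoint of $f$ or $C_f$ contains an endpoint of $e$.\footnote{The definition in \cite{Wood25} is phrased in terms of a `bearing'. To recover it, take the ordered pairs $(e,f)$ of independent crossing edges for which $C_e$ contains an endpoint of $f$.} A graph has one of these properties if some drawing of it does.

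Gap-cover-planarity arose in \cite{Wood25} as a tool for proving that $k$-gap-planar graphs have linear expansion. It turns out to describe exactly the drawings with no large grid.

\begin{thm}
\label{Drawings}
Every $k$-gap-cover-planar drawing has no $(2k+1)$-grid. Conversely, for $k\geq2$, every drawing with no $k$-grid is $O(k^2\log^2k)$-gap-cover-planar.
\end{thm}

Wood~\cite{Wood25} proved that every $r$-shallow minor of a $k$-gap-cover-planar graph has density at most $18(r+1)(k+1)$. So by Theorem~\ref{Drawings}, the graphs that can be drawn with no $k$-grid have linear expansion.

There is a third description of these graphs. A \defn{region} is a non-empty compact arc-connected subset of the plane, and a \defn{string graph} is the intersection graph of finitely many regions. It is well known that using curves in place of regions gives the same class. A graph is \defn{$K_{k,k}$-free} if it has no $K_{k,k}$ subgraph.

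\begin{thm}
\label{Classes}
The following are equivalent for a graph class $\GG$:
\begin{enumerate}[(a),nosep]
\item for some $k$, every graph in $\GG$ is $k$-gap-cover-planar;
\item for some $k$, every graph in $\GG$ has a drawing with no $k$-grid;
\item for some $k$, every graph in $\GG$ is a subgraph of a $K_{k,k}$-free string graph.
\end{enumerate}
\end{thm}

Sparse string graphs have small separators, so this description gives bounds on treewidth, denoted $\tw$. For $n$-vertex $k$-gap-cover-planar graphs, Wood~\cite{Wood25} obtained the bound $O(k^{3/4}\sqrt n\operatorname{polylog} n)$ and asked whether $O_k(\sqrt n)$ holds. For $k$-gap-planar graphs, the work of Eppstein and Gupta~\cite{EG17} gives $O(k^{3/4}\sqrt n)$; see \cite{Wood25}. We answer the question and improve the second bound.

\begin{thm}
\label{Treewidth}
Let $G$ be a graph with $n$ vertices, and let $k\geq1$.
\begin{enumerate}[(a),nosep]
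\item If $G$ is $k$-gap-cover-planar, then $\tw(G)=O(k\sqrt n)$.
\item If $G$ is $k$-gap-planar, then $\tw(G)=O(\sqrt{kn})$.
\end{enumerate}
\end{thm}

The bound in (b) is best possible, even for graphs drawn with at most $k$ crossings on each edge~\cite{DEW17}.

Here is the idea behind Theorem~\ref{Extremal}. If the graph is $d$-regular, then by the Crossing Lemma the edges of a random matching cross $\Omega(d)$ other edges of the matching on average. Known results on string graphs then give a grid. The difficulty is that a dense graph need not have a dense regular subgraph~\cite{PRS95}, and a matching uses very few of the edges at vertices of high degree. We therefore use a random star forest instead. Section~\ref{StarSection} shows that if the stars cross densely, then so does some matching. Section~\ref{DensitySection} shows that if they do not, then the graph is sparse. Theorems~\ref{Drawings}--\ref{Treewidth} are deduced in Section~\ref{StructureSection}. Section~\ref{Surfaces} treats other surfaces, and Section~\ref{Colouring} gives consequences for colouring. Implied constants are absolute unless indicated by a subscript.

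\section{Background}

For a graph $G$, let \defn{$\nabla_0(G)$} be the maximum density of a non-empty subgraph of $G$. Repeatedly deleting a vertex of minimum degree shows that $G$ has an acyclic orientation with outdegree at most $2\nabla_0(G)$, and that $\chi(G)\leq2\nabla_0(G)+1$.

We use two results about string graphs. The first is the separator theorem of Lee~\cite{Lee17}; see also Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak~\cite{DRSW26}.

\begin{thm}[\cite{Lee17}]
\label{Separator}
There is a constant $\lambda\geq1$ such that the vertex set of every string graph with $N$ vertices and $m$ edges can be partitioned into sets $S,V_1,V_2$, where $|S|\leq\lambda\sqrt m$ and $|V_1|,|V_2|\leq\frac23N$, and there is no edge between $V_1$ and $V_2$.
\end{thm}

The first part of the next result is due to Fox and Pach~\cite{FP12}, and the second to Fox, Pach and T\'oth~\cite{FPT11}.

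\begin{thm}[\cite{FP12,FPT11}]
\label{Biclique}
For every $\varepsilon>0$, every string graph with $N\geq2$ vertices and at least $\varepsilon N^2$ edges contains $K_{\ell,\ell}$ with $\ell=\Omega_\varepsilon(N/\log N)$. If it is the intersection graph of curves, any two of which have at most $q$ common points, then one can take $\ell=\Omega_{\varepsilon,q}(N)$.
\end{thm}

The separator theorem implies that every string graph of large density has a subgraph to which Theorem~\ref{Biclique} applies. This argument goes back to Fox and Pach~\cite{FP10}; see also \cite{FPS24}. We give a proof of the form we need. Let $\alpha:=1/(432\lambda^2)$.

\begin{lem}
\label{DenseSpot}
Every string graph $\Gamma$ with $\nabla_0(\Gamma)\geq1$ has an induced subgraph with $N\geq\nabla_0(\Gamma)$ vertices and at least $\alpha N^2$ edges.
\end{lem}

\begin{proof}
Suppose not. Let $d:=\nabla_0(\Gamma)$ and $L:=72\lambda^2d$, so that $3\alpha L=d/2$. Consider an induced subgraph with $N\geq1$ vertices and $m$ edges. If $N\leq3L$ then $m\leq dN/2$. This is clear if $N<d$, and otherwise $m<\alpha N^2\leq dN/2$.

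We show by induction that if $N\geq L$, then
$$m\leq d\big(N-\tfrac12\sqrt{LN}\big).$$
This holds for $N\leq3L$ by the previous paragraph. Now let $N>3L$. Deleting a vertex of minimum degree leaves at least $m/2$ edges, so $m\leq2dN$ by induction. Apply Theorem~\ref{Separator}. Then
$|S|\leq\lambda\sqrt{2dN}=\frac16\sqrt{LN}<N/3$.
Let $N_i:=|V_i\cup S|$. Then $L<N/3\leq N_i<N$ and $N_1+N_2=N+|S|$. The larger of $N_1,N_2$ is at least $N/2$, so
$$\big(\sqrt{N_1}+\sqrt{N_2}\big)^2\geq N+2\sqrt{N^2/6}\geq\tfrac{16}9N.$$
Every edge lies within $V_1\cup S$ or within $V_2\cup S$. By induction,
$$m\leq d\big(N+\tfrac16\sqrt{LN}-\tfrac23\sqrt{LN}\big)=d\big(N-\tfrac12\sqrt{LN}\big),$$
as claimed. Hence every subgraph of $\Gamma$ has density less than $d$, a contradiction.
\end{proof}

Lemma~\ref{DenseSpot} and Theorem~\ref{Biclique} give the following known bound (see \cite{Lee17}).

\begin{cor}
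\label{SparseStrings}
For $k\geq2$, every $K_{k,k}$-free string graph $\Gamma$ has $\nabla_0(\Gamma)=O(k\log k)$. If $\Gamma$ is the intersection graph of curves, any two of which have at most $q$ common points, then $\nabla_0(\Gamma)=O_q(k)$.
\end{cor}

A \defn{crossing pair} in a drawing is an unordered pair of independent edges that cross. By the Hanani--Tutte Theorem~\cite{Tutte70}, a graph that has a drawing with no crossing pair is planar. The usual proof of the Crossing Lemma therefore counts crossing pairs (see \cite{PT00}). We need it for edges that are routed through given regions.

\begin{lem}
\label{Crossing}
Let $H$ be a graph with $N\geq1$ vertices and $m\geq4N$ edges, whose vertices are distinct points of the plane. For each edge $vw$ of $H$, let $Q_{vw}$ be a region containing $v$ and $w$. Then at least $m^3/(64N^2)$ pairs of independent edges of $H$ have intersecting regions.
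\end{lem}

\begin{proof}
Choose $\varepsilon>0$ so that disjoint regions have disjoint open $\varepsilon$-neighbourhoods. Draw each edge $vw$ as a polygonal curve in the $\varepsilon$-neighbourhood of $Q_{vw}$, with the curves in general position. The regions of any crossing pair intersect, so it suffices to bound the number $X$ of crossing pairs from below.

A subgraph with $N'$ vertices and $m'$ edges contains at least $m'-3N'$ crossing pairs, since deleting an edge from each pair leaves a planar graph. Apply this to the subgraph induced by keeping each vertex independently with probability $p:=4N/m$. Taking expectations, $p^4X\geq p^2m-3pN=pN$. Thus $X\geq m^3/(64N^2)$.
\end{proof}

\section{Stars}
\label{StarSection}

For a drawing $D$, let \defn{$\rho(D)$} be the least real number $\rho\geq0$ such that every matching $M$ contains at most $\rho|M|$ crossing pairs. This parameter does not increase when passing to a subdrawing. All the drawings considered in this paper have bounded $\rho$.

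\begin{lem}
\label{Rho}
Let $D$ be a drawing.
\begin{enumerate}[(a),nosep]
\item If $D$ is $k$-gap-planar or $k$-gap-cover-planar, then $\rho(D)\leq k$.
\item If $D$ has no $k$-grid, where $k\geq2$, then $\rho(D)=O(k\log k)$. If in addition any two edges cross at most $q$ times, then $\rho(D)=O_q(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a matching. If $D$ is $k$-gap-planar, then there are at most $k|M|$ crossings between edges of $M$. If $D$ is $k$-gap-cover-planar, then each set $C_e$ meets at most $k$ edges of $M$, so $M$ contains at most $k|M|$ crossing pairs. This proves (a). If $D$ has no $k$-grid, then the intersection graph of the curves in $M$ is $K_{k,k}$-free. So (b) follows from Corollary~\ref{SparseStrings}.
\end{proof}

Consider a drawing of a graph $G$ together with an orientation of $G$. For each vertex $v$, let $R_v$ be the union of the point $v$ and all the edges with head $v$, including their endpoints. The \defn{star graph} $\Gamma$ has vertex set $V(G)$, where distinct vertices $v$ and $w$ are adjacent if $R_v\cap R_w\neq\varnothing$. Each $R_v$ is a region, so $\Gamma$ is a string graph. If $\overrightarrow{uv}$ is an edge of $G$, then $u\in R_u\cap R_v$. So $G$ is a spanning subgraph of $\Gamma$.

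A region $R_v$ may consist of many edges, and may meet each of its neighbours through a different edge. The next lemma shows that if $\Gamma$ is dense, then one edge from each star nevertheless suffices to produce many crossings. No bound on the indegrees is needed. Drawing a dense graph along strings and counting its crossing pairs is a device also used by Matou\v{s}ek~\cite{Mat14} and Lee~\cite{Lee17} to bound the congestion of flows. Let $\beta:=\alpha^3/64$.

\begin{lem}
\label{OneEdge}
Let $\Gamma$ be the star graph of a drawing of an oriented graph $G$ with outdegree at most $s$. Suppose that $\nabla_0(\Gamma)\geq4/\alpha$. Then for some integer $N\geq\nabla_0(\Gamma)$, there is a set $F$ of at most $N$ edges of $G$, with distinct heads, that contains at least $\beta N^2-sN$ crossing pairs.
\end{lem}

\begin{proof}
By Lemma~\ref{DenseSpot}, $\Gamma$ has a subgraph $H$ with $N\geq\nabla_0(\Gamma)$ vertices and at least $\alpha N^2\geq4N$ edges. A \defn{piece} at a vertex $v$ is either the point $v$ or an edge of $G$ with head $v$. For each edge $vw$ of $H$, choose a piece $P(v,w)$ at $v$ and a piece $P(w,v)$ at $w$ that intersect. Then $Q_{vw}:=P(v,w)\cup P(w,v)$ is a region containing $v$ and $w$. For all other $v,w\in V(H)$, let $P(v,w)$ be the point $v$.

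By Lemma~\ref{Crossing}, there are at least $\beta N^4$ pairs $\{vw,xy\}$ of independent edges of $H$ with $Q_{vw}\cap Q_{xy}\neq\varnothing$. For each such pair, fix the names of its four vertices so that $P(v,w)\cap P(x,y)\neq\varnothing$.

Choose a function $\sigma:V(H)\to V(H)$ uniformly at random. Say the pair $\{vw,xy\}$ is \defn{hit} if $\sigma(v)=w$ and $\sigma(x)=y$. This has probability $N^{-2}$, so we may fix $\sigma$ such that at least $\beta N^2$ pairs are hit. Let $P_v:=P(v,\sigma(v))$ for each $v\in V(H)$. A hit pair is determined by $\sigma$ and the set $\{v,x\}$. Hence $P_v\cap P_x\neq\varnothing$ for at least $\beta N^2$ pairs $\{v,x\}$ of distinct vertices of $H$.

A vertex $z$ of $G$ lies in at most $s+1$ of the pieces $P_v$, since any such piece is $P_z$ or is an edge with tail $z$. So each of these $N$ pieces shares a vertex with at most $2s$ others, and at most $sN$ pairs share a vertex. Two pieces that intersect but share no vertex are edges that form a crossing pair. Thus the set $F$ of those pieces $P_v$ that are edges has the required properties.
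\end{proof}

Let $c_1:=16/\beta$.

\begin{lem}
\label{StarGraph}
Let $\Gamma$ be the star graph of a drawing $D$ of an oriented graph with outdegree at most $s$, where $s\geq1$. Then
$$\nabla_0(\Gamma)\leq c_1s\,(\rho(D)+1).$$
If $D$ is $k$-gap-planar, then $\nabla_0(\Gamma)\leq c_1(s+k)$.
\end{lem}

\begin{proof}
Since $c_1\geq4/\alpha$, we may assume that $\nabla_0(\Gamma)\geq4/\alpha$. Let $N$ and $F$ be given by Lemma~\ref{OneEdge}, and let $X$ be the number of crossing pairs in $F$. Then
\begin{equation}
\label{NBound}
\nabla_0(\Gamma)\leq N\leq\frac{s+X/N}{\beta}.
\end{equation}
If $D$ is $k$-gap-planar then $X\leq kN$, which gives the second claim.

For the first claim, note that each edge of $F$ shares an endpoint with at most $2s$ other edges of $F$. Mark each edge of $F$ independently with probability $p:=1/(4s)$. Let $M$ be the set of marked edges that share no endpoint with another marked edge. Then $M$ is a matching and $\EE|M|\leq pN$. Each crossing pair in $F$ is contained in $M$ with probability at least $p^2(1-p)^{4s}\geq p^2/4$. By the definition of $\rho(D)$, we have $p^2X/4\leq\rho(D)\,pN$. So $X\leq16s\rho(D)N$, and the claim follows from \eqref{NBound}.
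\end{proof}

\section{Density}
\label{DensitySection}

The bound in Lemma~\ref{StarGraph} depends on the outdegree, so it does not directly bound the density of the graph. We apply it only to a random star forest, where $s=1$. We then compare this forest with a random induced subgraph, one pair of stars at a time. The last step, which extracts a planar subgraph from a random sample, follows an argument of Pinchasi (see \cite{AFPS14,Wood25}). Let $c_2:=1026\,c_1$.

\begin{thm}
\label{Density}
For every drawing $D$ of a graph $G$,
$$\nabla_0(G)\leq c_2(\rho(D)+1).$$
\end{thm}

\begin{proof}
Let $t:=c_1(\rho(D)+1)$ and $d:=\lfloor512t\rfloor+1$. Then $2d\leq1026t$. Suppose for a contradiction that $\nabla_0(G)\geq2d$. Then $G$ has a bipartite subgraph of density at least $d$, and hence a non-empty bipartite subgraph of minimum degree at least $d$. Call its parts $A$ and $B$, where $|A|\geq|B|$. Delete edges until every vertex in $A$ has degree exactly $d$. From now on, $G$ denotes this subgraph.

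For a subgraph $J$ of $G$ and distinct $b,b'\in B$, a \defn{$bb'$-pair} is a crossing pair $\{ab,a'b'\}$ in $J$. In particular, $a\neq a'$. Let $\nu_{bb'}(J)$ be the maximum size of a family of $bb'$-pairs in $J$, no two of which have an edge in common. Let
$$\nu(J):=\sum_{\{b,b'\}\subseteq B}\nu_{bb'}(J).$$

\medskip\noindent\emph{A random star forest.}
Let each vertex in $A$ choose one of its $d$ edges, uniformly and independently. Let $F$ be the resulting spanning subgraph, oriented from $A$ to $B$. By Lemma~\ref{StarGraph} with $s=1$, the star graph $\Gamma$ of $F$ satisfies $\nabla_0(\Gamma)\leq t$. Orient $\Gamma$ with outdegree at most $2t$. If $\nu_{bb'}(F)>0$ then $bb'\in E(\Gamma)$. Moreover, $\nu_{bb'}(F)$ is at most the degree in $F$ of each of $b$ and $b'$. Counting each edge of $\Gamma$ at its tail, for every outcome $F$ we have
\begin{equation}
\label{Forest}
\nu(F)\leq2t\sum_{b\in B}\deg_F(b)=2t|A|.
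\end{equation}

\medskip\noindent\emph{Sampling $A$.}
Let $p:=8/d$. Form $A'\subseteq A$ by keeping each vertex independently with probability $p$, and let $G':=G[A'\cup B]$. We claim that for all distinct $b,b'\in B$,
\begin{equation}
\label{Compare}
\EE\,\nu_{bb'}(G')\leq64\,\EE\,\nu_{bb'}(F).
\end{equation}
Fix $b$ and $b'$. Independently give each vertex in $A'$ the label $b$ with probability $\frac18$, the label $b'$ with probability $\frac18$, and no label otherwise. Let $J$ consist of the edges of $G'$ that join a labelled vertex to its label.

Each edge of $G$ at $b$ or $b'$ lies in $J$ with probability $p/8=1/d$. No vertex of $A$ has two edges in $J$, and different vertices of $A$ behave independently. So $E(J)$ has the same distribution as the set of edges of $F$ at $b$ or $b'$. Thus $\EE\,\nu_{bb'}(J)=\EE\,\nu_{bb'}(F)$.

Now condition on $A'$, and take a family of $bb'$-pairs attaining $\nu_{bb'}(G')$. Each pair $\{ab,a'b'\}$ in this family lies in $J$ with probability $\frac1{64}$, since $a\neq a'$. Hence $\EE\,\nu_{bb'}(J)\geq\frac1{64}\EE\,\nu_{bb'}(G')$, which proves \eqref{Compare}. Summing over all pairs and using \eqref{Forest},
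\begin{equation}
\label{Sample}
\EE\,\nu(G')\leq128\,t|A|.
\end{equation}

\medskip\noindent\emph{Sampling $B$.}
Independently of $A'$, form $B'\subseteq B$ by keeping each vertex independently with probability $p$. The expected number of edges of $G[A'\cup B']$ is $p^2d|A|$. For each pair of distinct $b,b'\in B'$, take a family attaining $\nu_{bb'}(G')$, and delete its $2\nu_{bb'}(G')$ edges from $G[A'\cup B']$. By \eqref{Sample}, the expected number of deleted edges is at most $2p^2\,\EE\,\nu(G')\leq256\,tp^2|A|$.

Every crossing pair in $G[A'\cup B']$ is a $bb'$-pair for some distinct $b,b'\in B'$. By maximality, it shares an edge with the family chosen for $b,b'$. So no crossing pair remains, and the remaining graph is planar by the Hanani--Tutte Theorem. It is bipartite, so it has at most $2(|A'|+|B'|)$ edges. Taking expectations,
$$p^2d|A|-256\,tp^2|A|\leq2p(|A|+|B|)\leq4p|A|.$$
Thus $d-256t\leq4/p=d/2$. So $d\leq512t$, contradicting the choice of $d$.
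\end{proof}

\begin{proof}[Proof of Theorem~\ref{Extremal}]
By Lemma~\ref{Rho}(b) and Theorem~\ref{Density}, the graph has density $O(k\log k)$. If any two edges cross at most $q$ times, the same results give density $O_q(k)$.
\end{proof}

A $k$-grid $(A,B)$ is \defn{natural} if no two edges of $A$ cross and no two edges of $B$ cross. By Ramsey's Theorem, any $4^k$ independent edges include $k$ that pairwise cross or $k$ that are pairwise disjoint. Applying this to both sides of a $4^k$-grid, Theorem~\ref{Extremal} implies:

\begin{cor}
\label{Natural}
An $n$-vertex graph drawn with no natural $k$-grid and no $k$ pairwise crossing independent edges has $O_k(n)$ edges.
\end{cor}

\section{Structure}
\label{StructureSection}

Now that the density is bounded, Lemma~\ref{StarGraph} can be applied to the whole graph.

\begin{thm}
\label{Structure}
Let $D$ be a drawing of a graph $G$. Then $G$ has an acyclic orientation whose star graph $\Gamma$ satisfies
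$$\nabla_0(\Gamma)\leq2c_1c_2(\rho(D)+1)^2.$$
If $D$ is $k$-gap-planar with $k\geq1$, then also $\nabla_0(\Gamma)=O(k)$. Moreover, $D$ is $\lfloor2\nabla_0(\Gamma)\rfloor$-gap-cover-planar.
\end{thm}

\begin{proof}
By Theorem~\ref{Density}, $G$ has an acyclic orientation with outdegree at most $s:=\lfloor2c_2(\rho(D)+1)\rfloor$. If $D$ is $k$-gap-planar, then $s=O(k)$ by Lemma~\ref{Rho}(a). Both bounds on $\nabla_0(\Gamma)$ now follow from Lemma~\ref{StarGraph}.

Orient $\Gamma$ with outdegree at most $2\nabla_0(\Gamma)$. For each edge $e$ of $G$ with head $v$, let $C_e$ be the set of out-neighbours of $v$ in $\Gamma$. Suppose that independent edges $e$ and $f$ cross, and let their heads be $v$ and $w$. Then $v\neq w$ and $R_v\cap R_w\neq\varnothing$, so $vw\in E(\Gamma)$. Hence $w\in C_e$ or $v\in C_f$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Drawings}]
An $\ell$-grid is a matching of $2\ell$ edges with at least $\ell^2$ crossing pairs. So a drawing $D$ with an $\ell$-grid has $\rho(D)\geq\ell/2$. If $D$ is $k$-gap-cover-planar, then $\ell\leq2k$ by Lemma~\ref{Rho}(a). The converse follows from Lemma~\ref{Rho}(b) and Theorem~\ref{Structure}.
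\end{proof}

\begin{proof}[Proof of Theorem~\ref{Classes}]
By Theorem~\ref{Drawings}, (a) implies (b).

Assume (b). By Lemma~\ref{Rho}(b) and Theorem~\ref{Structure}, there is an integer $t$ such that every graph in $\GG$ is a subgraph of a string graph $\Gamma$ with $\nabla_0(\Gamma)\leq t$. Such a graph $\Gamma$ is $K_{2t+1,2t+1}$-free, so (c) holds.

Assume (c), with $k\geq2$. We use the standard drawing of a string graph along its strings. Say $G$ is a subgraph of the $K_{k,k}$-free intersection graph $\Gamma$ of regions $(S_v:v\in V(\Gamma))$. By Corollary~\ref{SparseStrings}, $\Gamma$ has an orientation with outdegree at most $t=O(k\log k)$. Enlarge each $S_v$ to a connected open set $U_v$ without changing the intersection graph. Draw $G$ by placing each vertex $v$ in $U_v$, and drawing each edge $vw$ within $U_v\cup U_w$.

Let $C_{vw}$ consist of the out-neighbours in $\Gamma$ of $v$ and of $w$. If independent edges $e$ and $f$ cross, then some endpoint of $e$ is adjacent in $\Gamma$ to some endpoint of $f$. So $C_e$ contains an endpoint of $f$, or $C_f$ contains an endpoint of $e$. Thus $G$ is $2t$-gap-cover-planar, and (a) holds.
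\end{proof}

\begin{proof}[Proof of Theorem~\ref{Treewidth}]
By Lemma~\ref{Rho}(a) and Theorem~\ref{Structure}, $G$ is a spanning subgraph of a string graph $\Gamma$ with $\nabla_0(\Gamma)\leq t$, where $t=O(k^2)$ in case (a) and $t=O(k)$ in case (b). By Theorem~\ref{Separator}, every induced subgraph of $\Gamma$ with $N$ vertices has a set $S$ of at most $\lambda\sqrt{tN}$ vertices whose deletion leaves components with at most $\frac23N$ vertices. Recursively take tree-decompositions of these components, add $S$ to every bag, and join the trees. This gives
\[
\tw(G)\leq\tw(\Gamma)\leq\lambda\sqrt{tn}\,\sum_{i\geq0}\big(\tfrac23\big)^{i/2}\leq6\lambda\sqrt{tn}.\qedhere
\]
\end{proof}

Using Lemma~\ref{Rho}(b) instead, the same proof shows that an $n$-vertex graph drawn with no $k$-grid has treewidth $O(k\log k\,\sqrt n)$.

\section{Surface Extensions}
\label{Surfaces}

Grids and gap-cover-planarity are defined in the same way for drawings in any surface, and our results carry over.

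\begin{thm}
\label{SurfaceTheorem}
For all integers $g\geq0$ and $k\geq1$ there is an integer $c$ with the following property. Let $D$ be a drawing of an $n$-vertex graph $G$ in a surface of Euler genus at most $g$. If $D$ has no $k$-grid, then $D$ is $c$-gap-cover-planar, $|E(G)|\leq cn$ and $\tw(G)\leq c\sqrt n$.
\end{thm}

\begin{proof}
The plane was used through three results, which we replace in turn.

First, every intersection graph in the argument is an intersection graph of connected subgraphs of the graph obtained from $D$ by placing a vertex at each crossing. That graph embeds in the surface, so it excludes a complete minor whose order depends only on $g$. Lee~\cite{Lee17} proved Theorem~\ref{Separator} for all such intersection graphs, with $\lambda$ depending on the excluded minor. So Lemma~\ref{DenseSpot} holds with $\alpha$ depending on $g$.

Second, we replace Theorem~\ref{Biclique} by the K\H{o}v\'ari--S\'os--Tur\'an Theorem~\cite{KST54}, by which a $K_{k,k}$-free graph with $N$ vertices and at least $\alpha N^2$ edges has $N=O_{\alpha,k}(1)$. As in Lemma~\ref{Rho}(b), we get $\rho(D)=O_{g,k}(1)$.

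Third, we replace the Hanani--Tutte Theorem by a lemma of Wood~\cite{Wood25}: a graph drawn with no crossing pair in a surface of Euler genus at most $g$ has density at most $h:=g+3152$. Taking $p:=2hN/m$ in the proof of Lemma~\ref{Crossing} gives $m^3/(8h^2N^2)$ pairs whenever $m\geq2hN$. So Lemmas~\ref{OneEdge} and~\ref{StarGraph} hold with $\beta:=\alpha^3/(8h^2)$, and with $2h/\alpha$ in place of $4/\alpha$.

In the proof of Theorem~\ref{Density}, take $d:=\lfloor128h^2t\rfloor+1$ and $p:=4h/d$, and use each label with probability $1/(4h)$. The factor $64$ in \eqref{Compare} becomes $16h^2$, and the final inequality becomes $d-64h^2t\leq2h/p=d/2$. This is again a contradiction, so $\nabla_0(G)=O_{g,k}(1)$. The proofs of Theorems~\ref{Structure} and~\ref{Treewidth} now apply unchanged.
\end{proof}

A $k$-gap-cover-planar drawing in any surface has no $(2k+1)$-grid. So Theorem~\ref{SurfaceTheorem} also answers the treewidth question for every surface.

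\section{Colouring}
\label{Colouring}

By Lemma~\ref{Rho} and Theorem~\ref{Density}, a graph drawn with no $k$-grid has chromatic number $O(k\log k)$. Colouring the star graph gives more. The \defn{acyclic chromatic number} $\chi_{\mathrm a}(G)$ is the least number of colours in a proper colouring of $G$ with no 2-coloured cycle. Wood~\cite{Wood25} proved the bounds $O(k^3)$ for $k$-gap-planar graphs and $O(k^6)$ for $k$-gap-cover-planar graphs. We improve both.

\begin{cor}
Let $G$ be a graph and let $k\geq2$.
\begin{enumerate}[(a),nosep]
\item If $G$ is $k$-gap-planar, then $\chi_{\mathrm a}(G)=O(k)$.
\item If $G$ is $k$-gap-cover-planar, then $\chi_{\mathrm a}(G)=O(k^2)$.
\item If $G$ has a drawing with no $k$-grid, then $\chi_{\mathrm a}(G)=O(k^2\log^2k)$.
\end{enumerate}
\end{cor}

\begin{proof}
Take the acyclic orientation and the star graph $\Gamma$ from Theorem~\ref{Structure}. Properly colour $\Gamma$, and hence $G$, with at most $2\nabla_0(\Gamma)+1$ colours. Every cycle in $G$ has a vertex $v$ whose two neighbours $x,y$ on the cycle are both out-neighbours of $v$. Then $v\in R_v\cap R_x\cap R_y$. So $v,x,y$ form a triangle in $\Gamma$, and receive three distinct colours. The bounds follow from Lemma~\ref{Rho} and Theorem~\ref{Structure}.
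\end{proof}

\section{Open Problems}

\begin{itemize}
\item Can the factor $\log k$ be removed from Theorem~\ref{Extremal}? The dependence on $\rho(D)$ in Theorem~\ref{Density} is linear, so this factor comes only from Theorem~\ref{Biclique}.

\item Does every graph with a drawing $D$ have a string supergraph $\Gamma$ with $\nabla_0(\Gamma)=O(\rho(D)+1)$? This would improve Theorem~\ref{Treewidth}(a) to $O(\sqrt{kn})$.

\item Ackerman, Fox, Pach and Suk~\cite{AFPS14} also conjectured that straight-line drawings with no natural $k$-grid have $O_k(n)$ edges. This remains open. By Corollary~\ref{Natural}, any family of counterexamples must contain arbitrarily large sets of pairwise crossing edges.

\item Do $K_{k,k}$-free string graphs have bounded queue-number or bounded non-repetitive chromatic number? By Theorem~\ref{Classes}, this is equivalent to the same question for gap-cover-planar graphs. A positive answer would settle the corresponding questions of Wood~\cite{Wood25} for gap-planar graphs.
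\end{itemize}

\end{document}
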